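\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spectral Stability and Recurrent Bursts of Rational W-shaped Optical Solitons on Continuous Wave in the Sasa-Satsuma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the stability of the rational W-shaped solitons of the Sasa-Satsuma equation, at every frequency for which the continuous wave background is modulationally stable. Each soliton is spectrally stable, and localized solutions of the linearized equation grow at most polynomially. Nevertheless, each soliton is nonlinearly unstable. We construct exact solutions that start arbitrarily close to it in every Sobolev norm, and then alternate periodically between the soliton and a burst of a different shape. At zero background frequency the bursts approach twenty-five times the background intensity, against nine for the soliton. At the edge of the stability regime they approach at least seven, against four. Arbitrarily small perturbations of compact support also produce these bursts.
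\end{abstract}

\maketitle

\section{Introduction}

Femtosecond pulses in a fiber are affected by third order dispersion, self-steepening and stimulated Raman scattering \cite{Kodama}. The Sasa-Satsuma (S-S) equation is an integrable model containing all three effects \cite{SS}. Its continuous wave (CW) of amplitude $c$ and frequency $w$ has both modulationally stable and unstable regimes \cite{Wright}. In the stable regime $|w|\le c/2$, Zhao, Li and Ling found a rational W-shaped soliton whose hump has four to nine times the background intensity \cite{ZLL}. Their simulations indicated that it is stable under small perturbations.

Later studies of the S-S model gave higher order rational solutions \cite{ZLL2,Ling}, their asymptotics at $w=c/2$ \cite{YY}, and exponentially localized solitons whose robustness was tested numerically \cite{Xu}. To our knowledge, analytical stability results for rational W-shaped solitons exist only for other models. Pelinovsky and Grimshaw showed that the algebraic soliton of the modified Korteweg-de Vries (mKdV) equation is structurally unstable \cite{PG}; see also \cite{KPR}. The closest work is that of Ling, Liu, Wang and Yang on the Hirota equation at its single resonant frequency \cite{LLWY}. They proved spectral stability of its W-shaped solitons, and deduced orbital instability from a rational mKdV solution. Real solutions of the S-S model at $w=0$ solve the mKdV equation, so orbital instability at this one frequency follows from their work. The case $w\ne0$ does not reduce to it, and neither does the spectral problem for complex perturbations at $w=0$.

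In this paper, we settle the spectral and the orbital stability problems for all $|w|\le c/2$. We also obtain a polynomial bound on the linearized evolution, show that the nonlinear instability is recurrent, and compute the burst profiles. For compactly supported perturbations, Ref.~\cite{LLWY} obtains departure in a weighted norm, which need not affect the core of the wave. Our compactly supported perturbations, which are small in the unweighted Sobolev norms, change the intensity profile by a finite amount. The instability proof uses slowly decaying oscillatory solutions of positon type \cite{Matveev,Xing}. They remain effective at $w=\sqrt2c/3$ and $w=c/2$, where the counterpart of the rational solution used in \cite{LLWY} is stationary or degenerate.

\section{The S-S model and its rational solitons on continuous wave}

The S-S equation is
\begin{equation}
iE_z+\tfrac12E_{tt}+|E|^2E+i\epsilon\left[E_{ttt}+6|E|^2E_t+3E(|E|^2)_t\right]=0,\qquad\epsilon\ne0 .
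\end{equation}
Put $E=u(x,\zeta)\exp[\frac{i}{6\epsilon}(t-\frac{z}{18\epsilon})]$, with $x=t-\frac{z}{12\epsilon}$ and $\zeta=\epsilon z$ \cite{SS}. Then
\begin{equation}\label{ss}
u_\zeta+u_{xxx}+6|u|^2u_x+3u(|u|^2)_x=0 .
\end{equation}
By scaling and complex conjugation we take $c=1$ and $w\ge0$. With the notation
\[
e_P=\exp[Px-(P^3+6P)\zeta],
\]
the CW is $u_0=e_{iw}$. We label the solitons by $\Delta\in(-1,1]$ and set
\begin{equation}
w=\tfrac12\sqrt{1-\Delta^2},\qquad p=\sqrt{1-w^2+\Delta}=\tfrac12\sqrt{(1+\Delta)(3+\Delta)},\qquad v=3p^2+6 .
\end{equation}
Let $y=x-v\zeta$, $Y=2py$ and $D=1+Y^2$. The soliton is $u_W=u_0W(Y)$, where
\begin{equation}\label{W}
W=1-(3+\Delta)\frac{1-iwY/p}{1+Y^2},\qquad |W|^2=1+4p^2\frac{1-Y^2}{(1+Y^2)^2}.
\end{equation}
Its hump intensity is $(2+\Delta)^2$. The range $0\le\Delta\le1$ gives the humps between four and nine reported in \cite{ZLL}, whose two explicit cases are $\Delta=0$ and $\Delta=1$. Negative $\Delta$ gives a second, lower soliton at each frequency $0<w<1/2$. We treat both.

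Write $u=u_0(W+f_1)$ and $u^*=u_0^*(W^*+f_2)$. In the variables $(y,\zeta)$, the linearized equation for $F=(f_1,f_2)^T$ is $F_\zeta=\mathcal LF$, where
\begin{align}\label{L}
(\mathcal LF)_1={}&v\,\partial_yf_1-[(\partial_y+iw)^3+i(w^3-6w)]f_1-6|W|^2(\partial_y+iw)f_1-3(|W|^2)_yf_1\nonumber\\
&-6\varrho\,(W_y+iwW)-3W\varrho_y,\qquad\qquad\varrho=W^*f_1+Wf_2 .
\end{align}
The second component is obtained by conjugating the coefficients and exchanging $f_1$ and $f_2$. We prove the following two results for every $\Delta\in(-1,1]$. Constants may depend on $\Delta$, and $H^n$ is the Sobolev space of any integer order $n\ge0$.

\medskip
\noindent\textbf{Result A.} \emph{The spectrum of $\mathcal L$ on $L^2(\mathbb R;\mathbb C^2)$, with domain $H^3$, is the imaginary axis. Every solution of $F_\zeta=\mathcal LF$ that is smooth in $\zeta$ with values in the Schwartz class satisfies}
\begin{equation}\label{poly}
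\|D^2F(\zeta)\|_{H^n}\le C_n(1+|\zeta|)^9\,\|D^2F(0)\|_{H^{n+27}} .
\end{equation}

\noindent\textbf{Result B.} \emph{There is $\delta_0>0$ such that, for all small $k>0$, Eq.~(\ref{ss}) has a global smooth bounded solution $u_k$ with the following properties.}

\emph{(i) At $\zeta=0$, $\|u_k-u_W\|_{L^\infty}\le Ck$ and $\|u_k-u_W\|_{H^n}\le C_nk^{1/2}$.}

\emph{(ii) Up to a translation and a constant phase, $u_k$ is periodic in $\zeta$, with the period (\ref{period}).}

\emph{(iii) In every period there is a $\zeta$ at which}
\begin{equation}\label{exit}
\inf_{x_0}\,\sup_x\Big|\,|u_k(x,\zeta)|^2-|W(2p(x-x_0))|^2\Big|\ge\delta_0 .
\end{equation}
\emph{If $\Delta\ne1/2$, the peak intensity there is at least $(2+\Delta)^2+\delta_0$. If $\Delta=1/2$, the hump splits.}

\emph{Moreover, (i) and any prescribed finite number of these bursts can be realized by a solution that initially differs from $u_W$ by a smooth function of compact support.}
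\medskip

Both proofs use a binary Darboux transformation (see \cite{NY,Ling} for the S-S model). The spectral parameter belonging to $e_P$ is $\lambda(P)=P+(P+iw)^{-1}+(P-iw)^{-1}$. Direct calculation gives
\begin{equation}\label{curve}
\frac{\lambda(A)-\lambda(B)}{A-B}=\frac{(AB+w^2-1)^2-\Delta^2+w^2(A-B)^2}{(A^2+w^2)(B^2+w^2)} .
\end{equation}
In particular $\lambda'(p)=0$. Let $\psi$ be a column of $N$ exponential polynomials in $x$ such that
\begin{equation}\label{lax}
\psi_\zeta+\psi_{xxx}+6\psi_x=0,\qquad\lambda(\partial_x)\psi=\Lambda\psi ,
\end{equation}
with a constant matrix $\Lambda$. Define
\[
m_\pm=\partial_x^{-1}(u_0^{\pm1}\psi),\qquad M=\partial_x^{-1}(\psi\psi^T)+M_c .
\]
Here the integrands are assumed to have nonzero exponents, and $\partial_x^{-1}$ is the antiderivative with the same exponents. The constant symmetric matrix $M_c$ must satisfy $\Lambda M_c+M_c\Lambda^T=0$. Wherever $M$ is invertible, the functions
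\begin{equation}\label{DT}
u_\pm=u_0^{\pm1}-\psi^TM^{-1}m_\pm\qquad\text{satisfy}\qquad u_+u_-=1+\tfrac12\partial_x^2\ln\det M ,
\end{equation}
and both solve Eq.~(\ref{ss}) with $|u|^2$ replaced by $u_+u_-$. A proof is given in the Appendix.

Suppose now that $M_c=0$ and $\psi=e^{ax}(1+\partial_x/2a)h$, where $a>0$ and the components of $h$ are real, linearly independent, and have only imaginary exponents. Then $M=\int_{-\infty}^x\psi\psi^T$ is positive definite and $u_-=u_+^*$. Hence $u=u_+$ is a global smooth solution of Eq.~(\ref{ss}). At each $\zeta$ it depends only on the span of the components of $h$.

We expand $M$ as a sum of squares, as is commonly done for rogue waves \cite{OY,YY}. Put
\[
S=\frac{\partial_x}{2a+\partial_x},\qquad b_j=S^jh,\qquad G=\sum_{j\ge0}b_jb_j^T,\qquad\eta=\frac{a-iw}{a+iw}.
\]
The series converges geometrically, since the symbol of $S$ has modulus less than one at imaginary exponents. The vectors $\phi_j=(1+\partial_x/2a)b_j$ obey $\phi_{j+1}=\phi_j-b_j=\partial_xb_j/2a$. Therefore
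\[
\phi_j\phi_j^T-\phi_{j+1}\phi_{j+1}^T=(1+\partial_x/2a)(b_jb_j^T).
\]
Summing over $j$ gives $\psi=e^{ax}\sum_jb_j$ and $M=e^{2ax}G/2a$. We also have $m_+=u_0e^{ax}(a+iw)^{-1}(1+\eta S)^{-1}h$. Thus
\begin{equation}\label{proj}
\frac u{u_0}=1-(1+\eta)\sum_{j,l\ge0}\Pi_{jl}(-\eta)^l,\qquad\Pi_{jl}=b_j^TG^{-1}b_l,\qquad|u|^2=1+\tfrac12\partial_x^2\ln\det G .
\end{equation}
Take $N=1$, $a=p$ and $h\propto Y$. This is allowed because $Ye_p=2p\,\partial_Pe_P|_{P=p}$ and $\lambda'(p)=0$. We obtain
\begin{equation}\label{one}
\frac u{u_0}=1-(1+\eta)\frac{(Y+1)(Y-\eta)}{1+Y^2}=-\eta W(Y),
\end{equation}
which is the soliton (\ref{W}) up to a constant phase.

\section{Linear stability of the rational W-shaped soliton}

Let $\mathcal L_\infty$ be the operator (\ref{L}) with $W=1$. On $e^{\kappa y}$ it acts as a matrix with diagonal entries $-\kappa^3+3\Delta\kappa\mp3iw(\kappa^2+2)$ and off-diagonal entries $-(3\kappa\pm6iw)$. The characteristic polynomial of this matrix is
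\begin{equation}\label{P}
\mathcal P(\sigma,\kappa)=(\sigma+\kappa^3-3\Delta\kappa)^2-9\kappa^2(\Delta^2-w^2\kappa^2).
\end{equation}
For real $\ell$,
\begin{equation}\label{disp}
\mathcal P(\sigma,i\ell)=(\sigma-i\Omega_+)(\sigma-i\Omega_-),\qquad\Omega_\pm=\ell^3+3\Delta\ell\pm3\ell\sqrt{\Delta^2+w^2\ell^2}.
\end{equation}
Both $\Omega_\pm$ are real, which is the modulational stability of the CW. We transfer this property to the soliton through the operator identity
\begin{equation}\label{key}
\mathcal P(\sigma,\partial_y)^5\circ D^2=\mathcal K(\sigma)\circ(\mathcal L-\sigma),
\end{equation}
where $\mathcal K(\sigma)$ is a matrix differential operator in $y$ that is polynomial in $\sigma$.

To prove (\ref{key}), we first let $w>0$ and construct squared eigenfunctions (for the zero background see \cite{YK}). Let $\kappa\ne0$ be a root of $\mathcal P(\sigma,\cdot)$. Choose complex $A,B$ with
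\[
A-B=\kappa,\qquad\sigma=\kappa(v-6-\kappa^2-3AB),
\]
so that $e_Ae_{-B}=e^{\kappa y+\sigma\zeta}$. Then $\mathcal P(\sigma,\kappa)$ is $9\kappa^2$ times the numerator in (\ref{curve}), so this numerator vanishes.

The numerator is symmetric and equals $(A^2+w^2)(B^2+w^2)-2(AB-w^2)$. For each fixed $B$ it is a nonzero polynomial in $A$. Hence, apart from finitely many $\sigma$, every root satisfies
\begin{equation}\label{generic}
\kappa\notin\{0,-2iw\},\qquad A,B\notin\{0,\pm p,\pm iw\},\qquad\lambda(A)=\lambda(B).
\end{equation}
Moreover, $\mathcal P$ is monic and quadratic in $\sigma$, and its discriminant is not identically zero. It therefore has no repeated factor, and its six roots $\kappa$ are distinct apart from finitely many further $\sigma$.

We apply (\ref{DT}) with $\psi=(\psi_0,\psi_1,\psi_2)^T=((Y+1)e_p,\,e_A,\,e_{-B})^T$. Since $\lambda$ is odd, $\Lambda=\mathrm{diag}(\lambda(p),\lambda(A),-\lambda(A))$. We may thus take $(M_c)_{12}=(M_c)_{21}=1/\delta$, with all other entries zero. Block inversion of $M$ gives, locally uniformly as $\delta\to0$,
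\[
u_\pm=u_0^{\pm1}-\frac{\psi_0m_{\pm,0}}{M_{00}}-\delta\,(\tilde\psi_1\tilde m_{\pm,2}+\tilde\psi_2\tilde m_{\pm,1})+O(\delta^2),
\]
where $\tilde\psi_j=\psi_j-\psi_0M_{0j}/M_{00}$ and $\tilde m_{\pm,j}=m_{\pm,j}-m_{\pm,0}M_{0j}/M_{00}$. The term of order zero is the soliton (\ref{one}) and its conjugate. The coefficient of $\delta$ therefore solves the linearized equation.

Here $M_{00}=e_p^2D/2p$, while $\psi_0$, $m_{\pm,0}$, $M_{01}$ and $M_{02}$ are exponentials times linear functions of $Y$. After removing the carriers and the constant phases, we obtain a solution of $\mathcal LF=\sigma F$ of the form
\begin{equation}\label{modes}
F=e^{\kappa y}Q(y)/D^2,
\end{equation}
where $Q$ is a vector of polynomials of degree at most four. As $y\to\infty$, the first component of $Q/D^2$ tends, up to a factor of modulus one, to
\[
\frac{(A-p)(B+p)(\kappa+2iw)}{(A+p)(B-p)(A+iw)(B-iw)} .
\]
This is nonzero by (\ref{generic}). So for all but finitely many $\sigma$ we have six independent solutions (\ref{modes}), and the left side of (\ref{key}) annihilates each of them.

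The leading term of $\mathcal L$ is $-\partial_y^3$. Division of differential operators therefore gives
\[
\mathcal P(\sigma,\partial_y)^5\circ D^2=\mathcal K(\sigma)\circ(\mathcal L-\sigma)+\mathcal R(\sigma),
\]
where $\mathcal R$ has order at most two. The coefficients of $\mathcal K$ and $\mathcal R$ are polynomial in $\sigma$ and continuous in $\Delta$. The operator $\mathcal R$ annihilates the six solutions, whose data $(F,F_y,F_{yy})$ span $\mathbb C^6$ at every point. Hence $\mathcal R=0$ for all but finitely many $\sigma$, and so for all $\sigma$. Letting $\Delta\to1$ gives the case $w=0$. This proves (\ref{key}).

We now deduce Result A. The difference $\mathcal L-\mathcal L_\infty$ has order one and decaying coefficients, so it is compact from $H^3$ to $L^2$. The functions $\Omega_\pm$ take all real values. For imaginary $\sigma$, it follows that neither $\mathcal L_\infty-\sigma$ nor $\mathcal L-\sigma$ is Fredholm, and $\sigma$ is in the spectrum.

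For $\mathrm{Re}\,\sigma\ne0$, the operator $\mathcal L_\infty-\sigma$ is invertible, so $\mathcal L-\sigma$ is Fredholm of index zero. Let $F$ be in its kernel. By (\ref{key}), the tempered distribution $D^2F$ is annihilated by $\mathcal P(\sigma,\partial_y)^5$. The symbol of this operator has no real zero by (\ref{disp}), so $F=0$. Thus $\mathcal L-\sigma$ is invertible.

Finally, (\ref{key}) is polynomial in $\sigma$, so we may replace $\sigma$ by $\partial_\zeta$. If $F_\zeta=\mathcal LF$, the Fourier transform $\Gamma(\ell,\zeta)$ of $D^2F$ satisfies
\[
(\partial_\zeta-i\Omega_+)^5(\partial_\zeta-i\Omega_-)^5\,\Gamma=0 .
\]
Let $\Gamma_j$ be the result of applying the first $j$ of these ten factors to $\Gamma$. Since $\Omega_\pm$ are real, successive integration gives
\[
|\Gamma(\ell,\zeta)|\le\sum_{j=0}^9\frac{|\zeta|^j}{j!}\,|\Gamma_j(\ell,0)| .
\]
Each factor costs at most three derivatives of the initial data. Indeed, $|\Omega_\pm|\le C(1+|\ell|^3)$, and $D^2\mathcal LD^{-2}$ has order three, with coefficients that are bounded together with their derivatives. This proves (\ref{poly}).

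\section{Exact periodic solutions close to the soliton}

For small $k>0$, let
\begin{equation}
R=\pm\sqrt{\Delta^2+4w^2k^2},\qquad a=\sqrt{1-w^2-k^2+R},\qquad\alpha=\frac{da}{dk}=\frac ka\Big(\frac{2w^2}R-1\Big).
\end{equation}
The sign of $R$ is that of $\Delta$, and is positive if $\Delta=0$. Then $a=p+O(k)$, and
\begin{equation}\label{alpha}
\alpha=\frac{\beta-1}p\,k+O(k^3)\quad\text{with}\quad\beta=\frac{2w^2}\Delta\quad(\Delta\ne0),\qquad\qquad\alpha=\frac1{\sqrt3}+O(k)\quad(\Delta=0).
\end{equation}
In both cases $|\alpha|\le3/5$ for small $k$.

Put $P=a+ik$. Equation (\ref{curve}) with $A=P$ and $B=P^*$ shows that $\lambda(P)$ is real. For any real $d_0$, the pair
\[
\Phi_1=\mathrm{Re}\,e_P,\qquad\Phi_2=-k\,\partial_k\mathrm{Re}\,e_P+d_0\,\mathrm{Im}\,e_P
\]
therefore satisfies (\ref{lax}) with a triangular $\Lambda$. So does $\psi=(a+\partial_x)\Phi/2a$, which corresponds to $h=e^{-ax}\Phi$. At fixed $\zeta$, the components of $h$ span the same plane as
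\begin{equation}\label{plane}
h_1=\cos X,\qquad h_2=(X+d)(\sin X-\alpha\cos X).
\end{equation}
Here
\[
X=k(x-V_0\zeta),\qquad d=d_0-k(V-V_0)\zeta,\qquad V_0=3a^2-k^2+6,\qquad V=\frac{d(kV_0)}{dk}.
\]

This plane is unchanged by $(X,d)\to(X+\pi,d-\pi)$. Hence $u/u_0$ is periodic in $\zeta$ in the frame moving with velocity $V$. Since $V-V_0=k^2(12w^2/R-8)$, the period is
\begin{equation}\label{period}
L_k=\frac{\pi}{k^3\,|12w^2/R-8|}\sim
\begin{cases}
\pi/(|6\beta-8|\,k^3),&\Delta\ne0,\ 1/3,\\
\pi/(32k^5),&\Delta=1/3,\\
\pi/(3k^2),&\Delta=0 .
\end{cases}
\end{equation}
It is finite for all small $k>0$, which proves (ii). During one period, $d$ takes every value modulo $\pi$.

To prove (i), we introduce the minors $\mu_{jl}=\det(b_j,b_l)$. For $N=2$,
\begin{equation}\label{minors}
\det G=\sum_{j<l}\mu_{jl}^2,\qquad\Pi_{jj'}=\frac1{\det G}\sum_l\mu_{jl}\mu_{j'l}.
\end{equation}
Thus $u/u_0$ is a ratio of two quadratic forms in the array $\mu$. Both forms are bounded in the $\ell^1$ norm, which we use for all arrays.

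Let $\nu=k/2a$ and $g=i\nu/(1+i\nu)$. Applying $S=\nu\partial_X/(1+\nu\partial_X)$ to (\ref{plane}), we find
\begin{align*}
\mu_{jl}&=(X+d)\,\mathrm{Im}(g^{*j}g^l)+\gamma_l\,\mathrm{Re}(g^je^{iX})-\gamma_j\,\mathrm{Re}(g^le^{iX}),\\
\gamma_j&=-\mathrm{Re}\Big[(\alpha+i)\frac{j\nu g^{j-1}}{(1+i\nu)^2}e^{iX}\Big].
\end{align*}
In particular,
\[
\gamma_0=0,\qquad\gamma_1=\nu(\sin X-\alpha\cos X)+O(\nu^2),\qquad\gamma_2=2\nu^2(\cos X+\alpha\sin X)+O(\nu^3).
\]
These and the following error terms are uniform in $X$, together with each $X$-derivative. At $\zeta=0$ we fix $d_0$ by requiring $\mu_{01}=0$ at $X=0$. This gives $d_0=\alpha+O(\nu)$ and
\[
\frac{\mu_{01}}{\mathrm{Im}\,g}=X\omega(X),\qquad\omega=1+\frac{\sin X}X(\cos X+\alpha\sin X)+O(\nu).
\]
For $|X|\le1$ the second term of $\omega$ is positive, because $\frac35\tan1<1$. For $|X|\ge1$ its modulus is at most $\frac12(|\alpha|+\sqrt{1+\alpha^2})<0.9$. Hence $\omega\ge1/20$ for small $k$.

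Define the constant array $\mu^\infty_{jl}=\mathrm{Im}(g^{*j}g^l)/\mathrm{Im}\,g$. It has $\mu^\infty_{01}=1$, and its other entries with $j<l$ have total size $O(\nu^2)$. With $\hat Y=X/\nu=2ax$, the formulas above become
\begin{equation}\label{split}
\frac{\mu}{\nu\,\mathrm{Im}\,g}=\hat Y\omega(X)\,\mu^\infty+r(X).
\end{equation}
The array $r$ is $\pi$-periodic. It has $r_{01}=0$ and $r_{02}=2\cos X(\cos X+\alpha\sin X)+O(\nu)$, and its other entries with $j<l$ have total size $O(\nu)$.

As $x\to\pm\infty$, $u/u_0$ tends to the same constant $U_\infty$, obtained by using $\mu^\infty$ in (\ref{minors}). The function $\det G$ is quadratic in $X$, with a constant leading coefficient and periodic lower coefficients. So $|U_\infty|=1$ by the last formula in (\ref{proj}). We define $u_k=u/U_\infty$. By (\ref{split}), at $\zeta=0$,
\begin{equation}\label{ratio}
\frac{u_k}{u_0}-1=\frac{A_1(X)\hat Y+A_0(X)}{B_2(X)\hat Y^2+B_1(X)\hat Y+B_0(X)},
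\end{equation}
where the denominator is the sum over $j<l$ of the squared entries of (\ref{split}). The coefficients and all their derivatives are bounded uniformly in $k$. The denominator is at least a fixed positive multiple of $1+\hat Y^2$. This follows from the $01$ entry when $|\hat Y|\ge1$, and from the $02$ entry, which is then $2+O(\nu)$, when $|\hat Y|\le1$.

Now put $X=0$ in the coefficients and let $k\to0$. The array (\ref{split}) is left with the $01$ entry $2\hat Y$ and the $02$ entry $2$. Then $\Pi$ is the orthogonal projection onto the span of $(1,0,0,\dots)$ and $(0,\hat Y,1,0,\dots)$. By (\ref{proj}) and (\ref{one}), $u/u_0$ becomes
\[
1-(1+\eta)\Big[1-\eta\frac{(\hat Y+1)(\hat Y-\eta)}{1+\hat Y^2}\Big]=\eta^2W(\hat Y).
\]
So (\ref{ratio}) with these limiting coefficients is exactly $W(\hat Y)-1$.

The actual coefficients differ from the limiting ones by at most $C\min(1,k+|X|)$, and each $x$-derivative falling on a coefficient gives a factor $k$. Also, replacing $W(2ax)$ by $W(2px)$ costs $O(k/(1+|x|))$ in every derivative. Therefore
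\begin{equation}
\Big|\partial_x^n\Big[\frac{u_k}{u_0}-W(2px)\Big]\Big|\le C_n\min\Big(k,\frac1{1+|x|}\Big)\qquad\text{at }\zeta=0 .
\end{equation}
The square of the right side has integral $O(k)$. This proves (i).

\section{Two explicit cases for the bursts}

Write $X=\pi/2+k\xi$ and $X+d=k(\xi-\xi_1)$, so that $\xi$ is a translate of $x$. The plane (\ref{plane}) is then spanned by
\begin{equation}\label{burstplane}
\frac{\sin k\xi}k\qquad\text{and}\qquad H=(\xi-\xi_1)(\cos k\xi+\alpha\sin k\xi)-\frac{\sin k\xi}k .
\end{equation}
Up to translation, every real $\xi_1$ occurs in each period. In both cases below, the first function and a multiple of $H$ converge to independent polynomials as $k\to0$. Their derivatives converge too, and all are bounded by $C(1+|\xi|)^3$. By dominated convergence, $M=\int_{-\infty}^x\psi\psi^T$ converges to a positive definite matrix. Thus, locally uniformly in $Y=2p\xi$,
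\begin{equation}
|u_k|^2\to1+4p^2J,\qquad J=\tfrac12\partial_Y^2\ln\det G ,
\end{equation}
where $G$ is computed from the limiting polynomials with $S=\partial_Y/(1+\partial_Y)$. For comparison, the soliton has $J_W=(1-Y^2)/(1+Y^2)^2\le1$.

\medskip
Case 1: $w=1/2$, that is, $\Delta=0$. Take $\xi_1=0$. By (\ref{alpha}), $H/k\to\xi^2/\sqrt3$, so the limiting plane is spanned by $Y$ and $Y^2$. The corresponding sequences $S^jh$ are $(Y,1,0)$ and $(Y^2,2Y-2,2)$. Hence
\begin{equation}
\det G=(Y^2-2Y)^2+4(Y^2+1),\qquad J(0)=2 .
\end{equation}
Since $4p^2=3$, the intensity at $Y=0$ tends to $7$, whereas the soliton's hump is $4$. This proves (iii) for $\Delta=0$.

\medskip
Case 2: $w<1/2$, that is, $\Delta\ne0$. Take $\xi_1=s_1k^2$ with any fixed real $s_1$. By (\ref{alpha}),
\[
H/k^2\to-\tfrac13\xi^3+\frac{\beta-1}p\,\xi^2-s_1 .
\]
The limiting plane is spanned by $Y$ and
\begin{equation}\label{cubic}
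h_*=Y^3-6(\beta-1)Y^2+\text{const},
\end{equation}
with an arbitrary constant. The sequences $S^jh$ are
\[
(Y,\,1,\,0,\,0),\qquad\big(h_*,\ 3Y^2-6(2\beta-1)(Y-1),\ 6(Y-2\beta),\ 6\big).
\]
With $Z=Y-\beta$, Eq.~(\ref{minors}) gives $\det G=4\tau$, where
\begin{equation}\label{tau}
\tau=\big[Z^3-3(1-\beta)^2Z-s\big]^2+9\big[(Z+\beta)^2+1\big]\big[(Z-\beta)^2+1\big],
\end{equation}
and $s$ can be any real number. For $s=0$ the profile is even, and the intensity at its center is
\begin{equation}\label{center}
1+(1+\Delta)(3+\Delta)\,\frac{(1-\beta)(3-\beta)}{1+\beta^2}.
\end{equation}
At $w=0$ this equals $25$, against $9$ for the soliton. At $w=0.3$ and $\Delta=0.8$ it is about $15.0$, against $7.84$.

To treat all frequencies, we evaluate $J=\tau''/2\tau-\tau'^2/2\tau^2$ at $Z=\beta$. Denote the value there of the first bracket in (\ref{tau}) by $3\theta$. It can be chosen freely through $s$. Then
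\[
\frac\tau9=\theta^2+1+4\beta^2,\qquad\frac{\tau'}{18}=(2\beta-1)\theta+2\beta,\qquad\frac{\tau''}{18}=2\beta\theta+8\beta^2-4\beta+3 .
\]
At $\theta=2\beta-1$ these equal $2K$, $K$ and $3K$, where $K=4\beta^2-2\beta+1>0$. At this value of $\theta$,
\begin{equation}
J=1,\qquad\frac{\partial J}{\partial\theta}=\frac{3-4\beta}{2K}.
\end{equation}
If $\beta\ne3/4$, a nearby $\theta$ gives $J>1$. The peak of $|u_k|^2$ then exceeds the soliton's hump by an amount independent of $k$, which proves (iii).

The remaining value $\beta=3/4$ occurs only for $\Delta=1/2$. There $s=0$ gives $J=9/25$ at $Z=0$. It also gives $\theta=3/32$, and hence $J>0.97$ at $Z=\pm3/4$. So the hump has split. For any translate of the soliton, one of these two points lies at distance at least $3/4$ from its center, where $J_W<0.18$. This proves (\ref{exit}) in the last case.

\medskip
We finally localize the perturbation. For the real vector $\mathbf u=(\mathrm{Re}\,u,\mathrm{Im}\,u)^T$, Eq.~(\ref{ss}) reads
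\[
\mathbf u_\zeta+\mathbf u_{xxx}+6(|\mathbf u|^2+\mathbf u\mathbf u^T)\mathbf u_x=0 .
\]
The dispersive term is skew-adjoint and the matrix multiplying $\mathbf u_x$ is symmetric. Fix $k$ and $n\ge2$. By the formula for $\mu_{jl}$, all derivatives of $u_k$ are bounded. The standard energy method \cite{Kato} then gives local solutions $u\in u_k+H^n$, which persist while $\|u-u_k\|_{H^n}$ stays bounded. As long as this norm is at most one,
\[
\frac d{d\zeta}\|u-u_k\|_{H^n}^2\le C_{k,n}\|u-u_k\|_{H^n}^2 .
\]
Multiply the initial perturbation $u_k-u_W$ by a smooth cutoff of large radius. This preserves the bounds (i), and makes $\|u-u_k\|_{H^n}$ as small as we wish at $\zeta=0$. By Gronwall's inequality, $u$ stays uniformly as close as we wish to $u_k$ over any prescribed number of periods. After halving $\delta_0$, this completes the proof of Result B.

\section{Discussion and conclusion}

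Every soliton (\ref{W}) is spectrally stable and orbitally unstable. The linear statement gives an analytical basis for the robustness observed in \cite{ZLL}. The nonlinear statement shows that this robustness cannot hold for all small perturbations and all distances. For $\Delta\ne0,1/3$, a suitable perturbation of amplitude $O(k)$ causes a burst within a distance $z=O(k^{-3}/|\epsilon|)$. The height of the burst stays finite and its difference from the soliton does not vanish as $k\to0$, although the background has no modulational instability.

The frequency $w=\sqrt2/3$ shows why the periodic solutions are needed. The plane spanned by $Y$ and $h_*$, multiplied by $e_p$, is invariant under $\lambda(\partial_x)$, being a limit of invariant planes. It thus generates an exact rational solution, the counterpart of the mKdV solution used in \cite{PG,LLWY}. In the soliton frame it evolves by $h_\zeta=-(3p\partial_y^2+\partial_y^3)h$, so the constant in (\ref{cubic}) changes at the rate $48p^3(3\beta-4)$. This rate vanishes at $\Delta=1/3$. There (\ref{tau}) describes a one-parameter family of rational traveling waves, which cannot exhibit any departure from the soliton. The solutions $u_k$ still burst, on the longer scale $k^{-5}$.

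We do not claim that the exponent in (\ref{poly}) is sharp, and we have not classified eigenvalues embedded in the imaginary axis. It also remains open which perturbations lead to bursts, and whether (\ref{period}) gives the shortest scale on which they can occur.

\appendix
\section{Proof of the Darboux formula}

Let a prime denote $\partial_x$, and put $\mathcal D=\partial_\zeta+6\partial_x$. The conditions (\ref{lax}) read $\mathcal D\psi=-\psi'''$ and $\Lambda\psi=\psi'+u_0^{-1}m_++u_0m_-$. They imply
\begin{align}
\mathcal DM&=\psi'\psi'^T-\psi\psi''^T-\psi''\psi^T,\label{A1}\\
\Lambda M+M\Lambda^T&=\psi\psi^T+m_+m_-^T+m_-m_+^T .\label{A2}
\end{align}
Indeed, in each identity the two sides have the same $x$-derivative and contain only nonzero exponents. In the same way, $\mathcal Dm_+=\psi'u_0'-\psi u_0''-\psi''u_0$.

Put $\chi_j=M^{-1}\partial_x^j\psi$ and $q_j=\psi^T\chi_j$, with $\chi=\chi_0$ and $q=q_0=(\ln\det M)'$. From $M'=\psi\psi^T$ we get $\chi_j'=\chi_{j+1}-q_j\chi$ and $q'=2q_1-q^2$. These relations and (\ref{A1}) give
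\begin{align*}
\mathcal D\chi&=-\chi_3+q_2\chi+q\chi_2-q_1\chi_1,\\
\chi''&=\chi_2-(q_1+q')\chi-q\chi',\\
\chi'''&=\chi_3-q_2\chi-(q_1'+q'')\chi-(q_1+2q')\chi'-q\chi'' .
\end{align*}
Adding the first and third lines and using the second, we find
\[
\mathcal D\chi+\chi'''=(qq'-q_1'-q'')\chi+(q^2-2q_1-2q')\chi'=-\tfrac32q''\chi-3q'\chi' .
\]
With $\rho=1+q'/2$, this is
\begin{equation}\label{A3}
\chi_\zeta+\chi'''+6\rho\chi'+3\rho'\chi=0 .
\end{equation}

This calculation used only $\mathcal D\psi=-\psi'''$, the symmetry of $M$, $M'=\psi\psi^T$ and (\ref{A1}). We may therefore repeat it after appending the component $\delta u_0$ to $\psi$, and bordering $M$ with the column $\delta m_+$ and the corner entry $1+\delta^2I$. Here $I$ solves the compatible equations $I'=u_0^2$ and $\mathcal DI=u_0'^2-2u_0u_0''$. The last component of the new $\chi$ is $\delta u_++O(\delta^3)$, while $\rho$ changes by $O(\delta^2)$. Hence $u_+$ solves (\ref{A3}). The same argument applies to $u_-$.

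Finally, multiplying (\ref{A2}) by $\chi^T$ on the left and by $\chi$ on the right gives
\[
2\big(q_1+u_0^{-1}\chi^Tm_++u_0\chi^Tm_-\big)=q^2+2(\chi^Tm_+)(\chi^Tm_-).
\]
Therefore $u_+u_-=1+q_1-q^2/2=\rho$, which proves (\ref{DT}).

\end{document}
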